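\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Sph{\mathbb S}
\def\I{{\rm I}}
\def\Ib{\overline{\rm I}}
\def\NF{{\rm NF}}
\def\TCL{{\rm TCL}}
\def\TFL{{\rm TFL}}
\def\SO{{\rm SO}}
\def\SU{{\rm SU}}
\def\Id{{\rm Id}}
\def\fm{\mathfrak m}
\def\fk{\mathfrak k}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the failure of Rauch's conjecture]{On the failure of Rauch's conjecture\\ on positively curved manifolds}
\author{Claude}
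\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the convexity of injectivity domains, we show that the Berger space $\SO(5)/\SO(3)$, which is simply connected and positively curved, has diameter smaller than its conjugate radius. Its tangent cut and conjugate loci are therefore disjoint at every point. This disproves Rauch's conjecture in positive curvature, where a theorem of Klingenberg gives its weak form in even dimensions. We also compute the diameter exactly, and we disprove the pointwise form of the conjecture on positively curved spheres of every odd dimension $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected Riemannian manifold $(M,g)$ of dimension $n\geq2$, with distance $d$ and sectional curvature $\sec$. The minimizing velocities at $x\in M$ form the compact set
\[
\Ib(x):=\Bigl\{v\in T_xM \,\vert\, d(x,\exp_xv)=|v|\Bigr\}.
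\]
Its interior $\I(x)$ is the {\em injectivity domain} and its boundary $\TCL(x)$ is the {\em tangent cut locus}. The {\em nonfocal domain} $\NF(x)$ consists of those $v$ such that $d_{tv}\exp_x$ is invertible for all $t\in[0,1]$. Its boundary $\TFL(x)$ is the first conjugate locus, or {\em tangent focal locus}. A geodesic cannot minimize past a conjugate point, so $\I(x)\subset\NF(x)$. This paper is about whether the two boundaries have to touch.

\begin{Def}
A point $x\in M$ is called {\em nonfocal} if $\TCL(x)\cap\TFL(x)=\emptyset$, or equivalently if $\Ib(x)\subset\NF(x)$. As in \cite{lv10,FGR}, the manifold is called {\em nonfocal} if all its points are.
\end{Def}

The usual nonfocal manifolds, such as flat tori, hyperbolic manifolds and real projective spaces, owe their cut loci to their fundamental groups. In 1959, Rauch \cite{rauch} proposed that in the simply connected case the two loci must meet. His conjecture is quoted in two forms.\\

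\noindent{\bf Rauch's Conjecture.} Let $(M,g)$ be closed and simply connected.

{\em Pointwise form:} $\TCL(x)\cap\TFL(x)\neq\emptyset$ for every $x\in M$.

{\em Weak form:} $\TCL(x)\cap\TFL(x)\neq\emptyset$ for at least one $x\in M$.\\

The pointwise form holds on surfaces \cite{myers}, on symmetric spaces \cite{crit} and on Berger's spheres \cite{sakai}. It also holds at any point whose isotropy group has orbits of codimension at most two \cite{VR}. For arbitrary metrics both forms are false. Weinstein \cite{wein} constructed, on every closed manifold other than $\Sph^2$, a metric with a nonfocal point; his construction gives no control on the sign of the curvature. Later, Gromov \cite{gromov} found metrics on $\Sph^3$ with diameter at most $1$ and $\sec\leq\eps$ (see \cite{BG}, and \cite{bavard} for other three-manifolds). For small $\eps$ these metrics are nonfocal, but by the theorem on almost flat manifolds they have negative curvature somewhere.

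In positive curvature the known results point the other way. The first case of the following theorem is due to Klingenberg \cite{kling}. The second, which extends the classical estimates for quarter-pinched manifolds, is due to Abresch and Meyer. Both are discussed in \cite{AM}.

\begin{Thm}\label{known}
There is $\delta_0<1/4$ with the following property. Let $(M,g)$ be closed and simply connected, with $\sec>0$. If $n$ is even, or if $\min\sec\geq\delta_0\max\sec$, then the injectivity radius of $M$ equals its conjugate radius. In particular the weak form of Rauch's conjecture holds, and $\diam M\geq\pi/\sqrt{\max\sec}$.
\end{Thm}

In odd dimensions the equality of the two radii may fail, as Berger's spheres show. These spheres still satisfy the last two conclusions of Theorem \ref{known}. To our knowledge, it has remained open whether these two conclusions hold on every closed simply connected manifold of positive curvature. Our main result is that neither does. The example is the seven-dimensional {\em Berger space} $B=\SO(5)/\SO(3)$ of \cite{berger}, where $\SO(3)$ acts irreducibly on $\R^5$. We give it the metric induced by $\langle X,Y\rangle=-\frac12\tr(XY)$. It is simply connected and satisfies $0<\sec\leq2$.

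\begin{Thm}\label{main}
The Berger space satisfies
\[
\diam B\leq\frac{3\pi}5<\frac{\pi}{\sqrt2}\leq\frac{\pi}{\sqrt{\max\sec}}.
\]
In particular it is nonfocal. Thus the weak form of Rauch's conjecture fails in positive curvature, even for homogeneous metrics, and there is a closed simply connected manifold with $0<\sec\leq1$ and diameter less than $\pi$.
\end{Thm}

The starting point of the proof is the work of Figalli, Gallou\"et and Rifford \cite{FGR}. Building on Loeper and Villani \cite{lv10}, they study the defect
\begin{equation}\label{defect}
h(v):=\frac{|v|^2}2-\frac{d(x,\exp_xv)^2}2
\end{equation}
along segments of $T_xM$ which are allowed to cross the tangent cut locus. From a convexity inequality for $h$, they deduce that a nonfocal manifold satisfying the Ma--Trudinger--Wang condition {\bf(MTW)} has convex injectivity domains. (The recent preprint \cite{OAI} removes the nonfocality assumption.) We argue in the opposite direction, and obtain nonfocality from convexity. On a normal homogeneous space $h$ is convex, and so is $\Ib(x)$; the latter fact is due to Lebedeva, Petrunin and Zolotov \cite{LPZ}. Hence a minimizing velocity remains minimizing when it is averaged over a subgroup of the isotropy group. On $B$, the average over a circle is tangent to a short closed geodesic, and there are enough circles to confine the whole injectivity domain.

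Averaging over a group of order three instead of a circle leads to the optimal bound.

\begin{Thm}\label{sharp}
The Berger space has diameter $\arccos(-1/4)$ and injectivity radius $\pi/\sqrt5$.
\end{Thm}

A separate and simpler construction shows that the pointwise form of the conjecture fails in positive curvature in all odd dimensions, and at most points.

\begin{Thm}\label{spheres}
Let $n\geq3$ be odd and let $\delta>0$. Then $\Sph^n$ carries a metric with $\sec>0$ whose nonfocal points fill at least a fraction $1-\delta$ of the total volume.
\end{Thm}

Section \ref{secPREM} contains the averaging principle and the facts that we need about $B$. Theorem \ref{main} is proved in Section \ref{secMAIN}, and the argument is refined in Section \ref{secSHARP} to give Theorem \ref{sharp}. Section \ref{secSPH} deals with spheres, and Section \ref{secCONC} with some consequences and remaining questions. Two elementary inequalities are proved in the appendices.

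\section{Preliminary results}\label{secPREM}

We shall use freely two standard facts (see \cite{CE}). If $v\in\Ib(x)$ and $0\leq s<1$, then $sv\in\I(x)$. If $v\in\I(x)$, then $v$ is the only minimizing velocity from $x$ to $\exp_xv$.

Let $G$ be a compact connected Lie group with a bi-invariant metric, and $K$ a closed subgroup with Lie algebra $\fk$. Give $G/K$ the quotient metric and denote by $o$ the coset $K$. The tangent space at $o$ is identified with $\fm:=\fk^\perp$. Then $K$ acts on it by $\Ad$, and $\exp_ov=e^vK$. The set $\Ib(o)$ is invariant under $K$. It is also invariant under $v\mapsto-v$, because $d(o,e^vK)=d(e^{-v}K,o)$.

The convexity of $\Ib(o)$ is proved in \cite{LPZ} by way of tree comparison. We give a direct argument in terms of the function \eqref{defect}. Behind it lies the description of $G$ as a quotient of a Hilbert space of paths, due to Terng and Thorbergsson \cite{TT}.

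\begin{Lem}\label{convex}
The function $h$ is convex on $\fm$, and the set $\Ib(o)$ is convex. Consequently, if $L\subset K$ is a closed subgroup and $P_L$ is the orthogonal projection of $\fm$ onto the subspace of $L$-fixed vectors, then
\[
P_L\bigl(\Ib(o)\bigr)\subset\Ib(o).
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{convex}]
The number $d(o,e^vK)^2$ is the infimum of $\int_0^1|\dot\gamma|^2$ over all smooth paths $\gamma$ in $G$ with $\gamma(0)=1$ and $\gamma(1)\in e^vK$. These paths are exactly those of the form $\gamma(s)=e^{sv}\sigma(s)$, with $\sigma$ in the set
\[
\Sigma:=\Bigl\{\sigma\in C^\infty([0,1],G)\,\vert\,\sigma(0)=1,\ \sigma(1)\in K\Bigr\},
\]
which does not depend on $v$. By bi-invariance $|\dot\gamma|=|v+\dot\sigma\sigma^{-1}|$. Therefore
\[
h(v)=\sup_{\sigma\in\Sigma}\int_0^1\Bigl(-\langle v,\dot\sigma\sigma^{-1}\rangle-\frac12|\dot\sigma|^2\Bigr)\,ds
\]
is a supremum of affine functions of $v$. Since $h\geq0$, the set $\Ib(o)=\{h\leq0\}$ is convex. Finally $P_Lv=\int_L\Ad_kv\,dk$, where $dk$ is the Haar probability measure. For $v\in\Ib(o)$ this is an average of points of the compact convex set $\Ib(o)$.
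\end{proof}

From now until the end of Section \ref{secSHARP} we work on the Berger space. Let $V\simeq\R^5$ be the space of traceless symmetric real $3\times3$ matrices, let $G=\SO(V)$, and let $K=\SO(3)\subset G$ act by conjugation. If $X\in\mathfrak{so}(5)$ has eigenvalues $0,\pm ia,\pm ib$, we call $a,b$ the {\em speeds} of $X$. With our normalization $|X|^2=a^2+b^2$.

Denote by $R_\theta\in K$ the rotation of angle $\theta$ about the vertical axis of $\R^3$. It fixes a line of $V$ and rotates two planes by the angles $\theta$ and $2\theta$. Orienting these planes suitably, we write $V=\R\oplus\C^2$ in such a way that
\[
R_\theta=\diag\bigl(e^{i\theta},e^{-2i\theta}\bigr)\in{\rm U}(2)\subset\SO(5).
\]

\begin{Lem}\label{basic}
The space $B$ is simply connected and satisfies $0<\sec\leq2$. Every $v\in\fm$ with $|v|<\pi/\sqrt2$ belongs to $\NF(o)$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{basic}]
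Since $1+2$ is odd, the loop $(R_\theta)_{0\leq\theta\leq2\pi}$ generates $\pi_1(\SO(5))=\Z_2$. As $K$ is connected, it follows that $\pi_1(B)=0$. The inequality $\sec>0$ is Berger's theorem \cite{berger}. For orthonormal $X,Y\in\fm$, O'Neill's formula gives
\[
\sec(X,Y)=\frac14\bigl|[X,Y]\bigr|^2+\frac34\bigl|[X,Y]_\fk\bigr|^2\leq\bigl|[X,Y]\bigr|^2 .
\]
If $X$ has speeds $a,b$, the skew-symmetric map $\ad_X$ has eigenvalues $0$, $\pm ia$, $\pm ib$ and $\pm i(a\pm b)$. Its norm is thus at most $|a|+|b|\leq\sqrt2$, and $\sec\leq2$. The last assertion follows from Rauch's comparison theorem.
\end{proof}

As a representation of $K$, the algebra $\mathfrak{so}(5)=\Lambda^2V$ is the sum of the irreducible representations of dimensions $3$ and $7$. So $\fm$ is isomorphic to the space of harmonic cubic forms on $\R^3$. It splits orthogonally as
\[
\fm=\fm_0\oplus\fm_1\oplus\fm_2\oplus\fm_3,
\]
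where $\fm_0$ is the line fixed by all the $R_\theta$ and, for $j\geq1$, $\fm_j$ is a plane on which $R_\theta$ is a rotation of angle $j\theta$. We denote by $v_j$ the component of $v\in\fm$ in $\fm_j$. For $A\in\R$ and $\zeta\in\C$ we set
\[
X(A,\zeta):=i\begin{pmatrix}4A&\zeta\\ \bar\zeta&2A\end{pmatrix}\in\mathfrak u(2)\subset\mathfrak{so}(5).
\]
Then $\Ad_{R_\theta}X(A,\zeta)=X(A,e^{3i\theta}\zeta)$. Moreover $X(A,0)$ is orthogonal to $i\diag(1,-2)$, which spans the subspace of $\fk$ fixed by all the $R_\theta$. Hence
\begin{equation}\label{m03}
\fm_0=\bigl\{X(A,0)\bigr\},\qquad\fm_3=\bigl\{X(0,\zeta)\bigr\},\qquad|X(A,\zeta)|^2=20A^2+2|\zeta|^2 .
\end{equation}

The next lemma says that every $K$-orbit in $\fm$ passes close to the line $\fm_0$. It is proved in Appendix \ref{AppA}.

\begin{Lem}\label{cubic}
Every $K$-orbit in $\fm$ contains a vector $v$ such that
\begin{equation}\label{normal}
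v_1=0\qquad\mbox{and}\qquad25|v_2|^2+20|v_3|^2\leq16|v_0|^2 .
\end{equation}
\end{Lem}

\section{Proof of Theorem \ref{main}}\label{secMAIN}

We first bound one component of a minimizing velocity.

\begin{Lem}\label{slab}
Every $v\in\Ib(o)$ satisfies $|v_0|\leq\pi/\sqrt5$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{slab}]
Lemma \ref{convex}, applied to the circle $L=\{R_\theta\}$, shows that $v_0\in\Ib(o)$. On the other hand
\[
e^{X(\pi/5,0)}=\diag\bigl(e^{4\pi i/5},e^{2\pi i/5}\bigr)=R_{4\pi/5}\in K,\qquad|X(\pi/5,0)|=\frac{2\pi}{\sqrt5}.
\]
So the unit speed geodesic tangent to $\fm_0$ is periodic with period $2\pi/\sqrt5$. It cannot minimize over more than half a period.
\end{proof}

Now let $v\in\Ib(o)$. Since $\Ib(o)$ is $K$-invariant, in order to estimate $|v|$ we may assume \eqref{normal}. Then $|v_2|^2+|v_3|^2\leq\frac45|v_0|^2$, and Lemma \ref{slab} gives
\[
|v|^2\leq\frac95|v_0|^2\leq\frac{9\pi^2}{25}<\frac{\pi^2}2 .
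\]
By Lemma \ref{basic} we get $\Ib(o)\subset\NF(o)$. By homogeneity, $\diam B\leq3\pi/5$ and $B$ is nonfocal. After multiplying the metric tensor by $2$, we have $0<\sec\leq1$ and the diameter is at most $3\sqrt2\,\pi/5<\pi$. This proves Theorem \ref{main}. \qed

\begin{Rk}
Lemma \ref{slab} can also be deduced from Toponogov's theorem, as in Gromov's short basis argument \cite{gromov}. In the next section we project onto a three-dimensional subspace, and there we rely on the convexity of $\Ib(o)$.
\end{Rk}

\section{Sharp version of the proof of Theorem \ref{main}}\label{secSHARP}

We set
\[
\ell:=\arccos(-1/4),\qquad\omega_0:=\ell/2\in(\pi/4,\pi/3),\qquad\mbox{so that}\quad\tan^2\omega_0=5/3 .
\]
The vectors of $\fm$ fixed by $R_{2\pi/3}$ are exactly the $X(A,\zeta)$. The following lemma replaces the closed geodesic used above. It rests on a symmetry between geodesics, of the kind used by Sakai for Berger's spheres \cite{sakai}.

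\begin{Lem}\label{maxwell}
Assume that $X(A,\zeta)\in\I(o)$, with $A>0$ and $\omega:=\sqrt{A^2+|\zeta|^2}<\pi/2$. Then
\[
\Phi(A,\omega):=9A+\arctan\Bigl(A\,\frac{\tan\omega}{\omega}\Bigr)<\pi .
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{maxwell}]
Suppose that $\Phi(A,\omega)\geq\pi$. The set $\I(o)$ is star-shaped and $\Phi(sA,s\omega)\to0$ as $s\downarrow0$. So, after multiplying $(A,\zeta)$ by some $s\in(0,1]$, we may assume that $\Phi(A,\omega)=\pi$. Write
\[
X(A,\zeta)=3iA\,\Id+iQ,\qquad Q=\begin{pmatrix}A&\zeta\\ \bar\zeta&-A\end{pmatrix},\qquad Q^2=\omega^2\,\Id .
\]
Then $e^{X(A,\zeta)}=e^{3iA}\bigl(\cos\omega\,\Id+i\frac{\sin\omega}\omega Q\bigr)$. The matrix $e^{X(A,\zeta)}R_{6A}$ belongs to $\SU(2)$, so it is determined by its first column, whose entries are
\[
e^{9iA}\Bigl(\cos\omega+iA\frac{\sin\omega}\omega\Bigr)\qquad\mbox{and}\qquad ie^{9iA}\,\bar\zeta\,\frac{\sin\omega}\omega .
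\]
Replacing $(A,\zeta)$ by $(-A,e^{-18iA}\zeta)$ conjugates the first entry and leaves the second unchanged. The first entry has argument $\Phi(A,\omega)=\pi$, so it is real. Thus $X(A,\zeta)$ and $X(-A,e^{-18iA}\zeta)$ are distinct vectors with the same norm and the same image under $\exp_o$. This is impossible for a vector of $\I(o)$.
\end{proof}

We also need the following inequality, which is proved in Appendix \ref{AppB}.

\begin{Lem}\label{calculus}
If $A>0$, $0<\omega\leq\omega_0$ and $81A^2+\omega^2=10\omega_0^2$, then $\Phi(A,\omega)\geq\pi$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{sharp}]
We bound the diameter from above, then from below, and finally we compute the injectivity radius.

\medskip\noindent{\bf Step 1:} {\em Every $v\in\Ib(o)$ satisfies $|v|\leq\ell$.}

We may assume that $v\neq0$ and that \eqref{normal} holds. Write $v_0+v_3=X(A,\zeta)$ and $\omega=\sqrt{A^2+|\zeta|^2}$. By \eqref{normal} we have $A\neq0$, and changing $v$ into $-v$ if needed we take $A>0$. Lemma \ref{convex}, applied to the group generated by $R_{2\pi/3}$, gives $X(A,\zeta)\in\Ib(o)$. From \eqref{m03} and \eqref{normal} we get $|\zeta|^2\leq8A^2$, that is $\omega\leq3A$, and
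\[
|v|^2\leq\frac{41}{25}|v_0|^2+\frac15|v_3|^2=\frac25\bigl(81A^2+\omega^2\bigr).
\]
Suppose that $|v|>\ell=2\omega_0$. Then there is $s\in(0,1)$ such that $81(sA)^2+(s\omega)^2=10\omega_0^2$, and the inequality $\omega\leq3A$ forces $s\omega\leq\omega_0$. Since $X(sA,s\zeta)\in\I(o)$, Lemma \ref{maxwell} gives $\Phi(sA,s\omega)<\pi$. This contradicts Lemma \ref{calculus}.

\medskip\noindent{\bf Step 2:} {\em Some geodesic of length $\ell$ is minimizing.}

Let $E\in\mathfrak{so}(V)$ generate the unit speed rotation of the plane of diagonal matrices, and vanish on the orthogonal complement of that plane. Its speeds are $1$ and $0$, so $|E|=1$. Let $\Gamma\subset K$ be the tetrahedral group, generated by the even sign changes and the cyclic permutations of the coordinates of $\R^3$. This group preserves the plane of diagonal matrices and its orientation, hence it commutes with $E$. Since $\Gamma$ fixes no nonzero vector of $\fk\simeq\R^3$, we have $E\in\fm$. We claim that $d(o,\exp_o(\ell E))=\ell$.

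We use the spin representation ${\rm Spin}(5)={\rm Sp}(2)\subset\SU(4)$, in which all traces are real. If $X\in\mathfrak{so}(5)$ has speeds $a,b$, its image $\widehat X\in\mathfrak{su}(4)$ has eigenvalues $i(\pm a\pm b)/2$. Thus
\begin{equation}\label{spintrace}
\tr e^{\widehat X}=4\cos(a/2)\cos(b/2).
\end{equation}
The preimage of $K$ in ${\rm Spin}(5)$ is connected, because $\pi_1(K)\to\pi_1(G)$ is onto. So it is the group $\Sph^3$ of unit quaternions $q=w+x{\bf i}+y{\bf j}+z{\bf k}$, covering $K$ in the usual way. Let $\rho$ be its representation on $\C^4$. The generator of $R_\theta$ acts with eigenvalues $\pm i/2$, $\pm3i/2$, so $\rho$ is the third symmetric power of the standard representation. In particular the entries of $\rho(q)$ are cubic forms in $(w,x,y,z)$, and $\tr\rho(q)=8w^3-4w$.

The matrix $J:=2\widehat E$ satisfies $J^2=-\Id$, so that $e^{t\widehat E}=\cos(t/2)\,\Id+\sin(t/2)\,J$. Let us compute the real cubic form $\psi(q):=\tr(J\rho(q))$. The map $X\mapsto\tr(\widehat X\rho(\cdot))$, from $\fm$ to the cubic forms on $\R\oplus\R^3$, is $K$-equivariant. The seven-dimensional representation of $K$ does not occur in the polynomials of degree at most two on $\R^3$. Hence $\psi$ is a cubic form in $(x,y,z)$ alone. Being invariant under even sign changes, it is a multiple of $xyz$. By Schur's orthogonality relations, the mean of $\psi^2$ over $\Sph^3$ is $\frac14\tr(JJ^*)=1$. The mean of $x^2y^2z^2$ is $1/(4\cdot6\cdot8)$. Using the inequality between arithmetic and geometric means, we obtain
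\[
|\psi(q)|=8\sqrt3\,|xyz|\leq\frac83(1-w^2)^{3/2}\qquad\forall\,q\in\Sph^3 .
\]
Since $\tan^2\omega_0=5/3$, it follows that
\begin{equation}\label{tracebound}
\tr\bigl(e^{\ell\widehat E}\rho(q)\bigr)\leq4\cos\omega_0\,\Bigl(2w^3-w+\sqrt{\tfrac{20}{27}}\,(1-w^2)^{3/2}\Bigr)\leq4\cos\omega_0 .
\end{equation}
The last inequality holds because $1+w-2w^3=(1-w)(1+2w+2w^2)\geq0$ on $[-1,1]$ and
\[
27(1+w-2w^3)^2-20(1-w^2)^3=(1-w)^2(1+4w)^2(7+12w+8w^2)\geq0 .
\]

Now let $v$ be a minimizing velocity from $o$ to $\exp_o(\ell E)$, with speeds $a,b$. Then $|v|\leq\ell<\pi$, and $e^{\widehat v}=e^{\ell\widehat E}\rho(q)$ for some $q\in\Sph^3$. Comparing factors in the product
\[
\cos(t/2)=\prod_{k\geq1}\Bigl(1-\frac{t^2}{(2k-1)^2\pi^2}\Bigr),
\]
we see that $\cos(|v|/2)\leq\cos(a/2)\cos(b/2)$. By \eqref{spintrace} and \eqref{tracebound}, the right-hand side is at most $\cos(\ell/2)$. So $|v|\geq\ell$, which proves the claim.

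\medskip\noindent{\bf Step 3:} {\em The injectivity radius is $\pi/\sqrt5$.}

Lemma \ref{slab} gives $\inj B\leq\pi/\sqrt5$. Since $B$ is nonfocal, Klingenberg's lemma (see \cite[Chapter 5]{CE}) provides a geodesic loop at $o$ of length $2\inj B$. In other words, there is $v\in\fm$ with $e^v\in K$ and $0<|v|=2\inj B<\pi$. After a conjugation in $K$, we have $e^v=R_\theta$ with $0\leq\theta\leq\pi$. The speeds of $v$ are less than $\pi$ in absolute value. So $\theta\neq\pi/2,\pi$, and $v$ is the principal logarithm of $R_\theta$. If $\theta<\pi/2$ this logarithm lies in $\fk$, which is impossible. Hence $v=i\diag(\theta,2\pi-2\theta)$. Orthogonality to $i\diag(1,-2)$ gives $\theta=4\pi/5$, and then $|v|=2\pi/\sqrt5$.
\end{proof}

\section{Proof of Theorem \ref{spheres}}\label{secSPH}

We shrink the round metric $g_0$ along an irrational Killing field, by Cheeger's deformation \cite{cheeger}. Write $n=2m-1$ and view $\Sph^n$ as the unit sphere of $\C^m$. Fix rationally independent numbers $a_1,\dots,a_m\in[1,2]$, set
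\[
\phi_t(z):=\bigl(e^{ia_1t}z_1,\dots,e^{ia_mt}z_m\bigr),
\]
and let $\xi$ be the generator of this flow. Give $\Sph^n\times\R$ the metric $g_0+\eps^2dt^2$. The map $(z,t)\mapsto\phi_{-t}(z)$ is the quotient by the free isometric action $s\cdot(z,t)=(\phi_sz,t+s)$ of $\R$. So it is a Riemannian submersion onto $\Sph^n$, for a unique metric $g_\eps$. The vector $\partial_t$ is never horizontal. Hence every horizontal two-plane projects injectively to the first factor, and has positive curvature. By O'Neill's formula, $g_\eps$ has $\sec>0$.

The volume density of $g_\eps$ with respect to $g_0$ is $\eps(\eps^2+|\xi|^2)^{-1/2}$, where $|\xi|\in[1,2]$ is the round norm. This density varies by a factor at most $2$. So there is $\eta>0$, independent of $\eps$, such that the set
\[
Z:=\Bigl\{x\in\Sph^n\,\vert\,|x_j|\geq\eta\ \mbox{ for } j=1,\dots,m\Bigr\}
\]
carries at least a fraction $1-\delta$ of the volume of $g_\eps$. It remains to prove that all points of $Z$ are nonfocal when $\eps$ is small.

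Let $x\in Z$ and $y\in\Sph^n$. The fibre over $y$ is $\{(\phi_ty,t)\}_{t\in\R}$, and the squared distance from $(x,0)$ along it is
\[
F(t)=f(P(t))+\eps^2t^2,\qquad f:=\arccos^2,\qquad P(t):=\langle x,\phi_ty\rangle=\sum_jc_j\cos(a_jt+\theta_j).
\]
Here $c_j=|x_j||y_j|$ and the $\theta_j$ are constants. Note that $c:=\sum_jc_j\geq\eta$. The function $f$ is smooth on $(-1,1]$, and $f'(\cos\theta)=-2\theta/\sin\theta$. Hence $f'\leq-2$ and $f''\geq0$.

\begin{Lem}\label{nondeg}
There is $\eps_0>0$, independent of $x\in Z$ and $y\in\Sph^n$, such that for $\eps\leq\eps_0$ every global minimum point $\bar t$ of $F$ satisfies $P(\bar t)>0$ and $F''(\bar t)>0$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{nondeg}]
By Kronecker's theorem and the compactness of the torus, there is $N>0$ with the following property: for any $(\theta_j)$, some $t\in[-N,N]$ satisfies $\cos(a_jt+\theta_j)>7/8$ for all $j$. For such a $t$ we have $P(t)\geq7c/8$. Define $\eps_0$ by $\eps_0^2N^2=\eta/4$. If we had $P(\bar t)<3c/4$, then
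\[
F(\bar t)-F(t)\geq2\bigl(P(t)-P(\bar t)\bigr)-\eps^2N^2>\frac c4-\frac\eta4\geq0,
\]
a contradiction. So $P(\bar t)\geq3c/4$. Since $1\leq a_j^2\leq4$,
\[
-P''(\bar t)=\sum_ja_j^2c_j-\sum_ja_j^2c_j\bigl(1-\cos(a_j\bar t+\theta_j)\bigr)\geq c-4\bigl(c-P(\bar t)\bigr)\geq0 .
\]
Therefore $F''=f''(P)\,(P')^2+f'(P)\,P''+2\eps^2>0$ at $\bar t$.
\end{proof}

Fix $\eps\leq\eps_0$ and $x\in Z$. Let $v\in\Ib(x)$ for the metric $g_\eps$, and let $y=\exp_xv$. The horizontal lift of the corresponding geodesic is a shortest path from $(x,0)$ to the fibre over $y$. It ends at $(\phi_{\bar t}y,\bar t)$, where $\bar t$ minimizes $F$. Since $P(\bar t)>0$, this endpoint is not in the cut locus of $(x,0)$ in $\Sph^n\times\R$.

By Lemma \ref{nondeg} and the Implicit Function Theorem, for $y'$ near $y$ the corresponding function $F$ has a critical point $t(y')$, depending smoothly on $y'$, with $t(y)=\bar t$. The minimizing geodesic from $(x,0)$ to $(\phi_{t(y')}y',t(y'))$ also depends smoothly on $y'$. By the first variation formula it meets the fibre orthogonally. So it is horizontal, and it projects to a geodesic from $x$ to $y'$. The initial velocity $v(y')$ of the projection is smooth in $y'$, with $v(y)=v$ and $\exp_xv(y')=y'$. Thus $d_v\exp_x$ is invertible. As this holds on the whole star-shaped set $\Ib(x)$, the point $x$ is nonfocal. \qed

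\section{Conclusion and perspectives}\label{secCONC}

The conditions $\sec>0$ and $(\diam M)^2\max\sec<\pi^2$ are open in the $C^2$ topology. So Theorem \ref{main} gives an open set of positively curved nonfocal metrics on a simply connected manifold. For metrics with continuous isotropy the diameter cannot be much smaller than ours: Sugahara \cite{suga} showed that $\diam M\geq\pi/2$ whenever $\sec\leq1$ and some isotropy group has positive dimension.

Products of nonfocal manifolds are nonfocal, and $B$ is Einstein because its isotropy representation is irreducible. The manifold $B\times B$ therefore shows that the weak form of Rauch's conjecture fails in even dimensions once Klingenberg's assumption $\sec>0$ is relaxed to $\sec\geq0$, even for homogeneous Einstein metrics. Moreover, $B$ and its powers satisfy {\bf(MTW)} by \cite{LPZ}. Thus the hypotheses of the theorem of Figalli, Gallou\"et and Rifford do not force a nontrivial fundamental group.

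The pinching constant of $B$ is $1/37$ \cite{elias}. By Theorem \ref{known}, the infimum of the pinching constants which guarantee the weak form of Rauch's conjecture lies in $[1/37,1/4)$. We do not know its value. We also leave open whether $\Sph^3$ has a nonfocal metric of positive curvature, and whether a simply connected positively curved manifold of even dimension can have a nonfocal point.

\appendix

\section{Harmonic cubics}\label{AppA}

We place a maximum point of a cubic form at the pole. This is a familiar device in submanifold geometry, see for instance \cite{ejiri}.

\begin{proof}[Proof of Lemma \ref{cubic}]
Identify $\fm$ equivariantly with the space of harmonic cubic forms $f$ on $\R^3$. By irreducibility, the squared norm is a constant multiple of $\sum_{i,j,k}(\partial_{ijk}f/6)^2$. Since \eqref{normal} is homogeneous, we may take the constant equal to $1$. For the same reason we may assume that $\max_{\Sph^2}f=1$, the case $f=0$ being trivial. After a rotation, the maximum is attained at $(0,0,1)$.

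In cylindrical coordinates $(r,\theta,z)$, the component $v_1$ is a multiple of a form $(4z^2-r^2)\,r\cos(\theta-\theta_1)$. It is the only component which contributes to the tangential gradient at the pole, so it vanishes. After a rotation about the vertical axis,
\[
f=\Bigl(z^3-\frac32zr^2\Bigr)-3\beta\,zr^2\cos2\theta+\gamma\,r^3\cos(3\theta+\theta_3),\qquad\beta\geq0 .
\]
The three terms are $v_0$, $v_2$ and $v_3$. Their squared norms are $5/2$, $6\beta^2$ and $4\gamma^2$. So we have to prove that
\begin{equation}\label{goal}
8\gamma^2+15\beta^2\leq4 .
\end{equation}

Fix $\theta\in[-\pi/6,\pi/6]$ and set $\mu:=\beta\cos2\theta\geq0$, $\lambda:=\frac12+\mu$. On the vertical plane with angle $\theta$, where we let $r$ take both signs, we have $f=z^3-3\lambda zr^2+\gamma r^3\cos(3\theta+\theta_3)$. The two points
\[
z=-\frac{\lambda}{1+\lambda},\qquad r=\pm\frac{\sqrt{1+2\lambda}}{1+\lambda}
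\]
lie on the unit sphere. At these points the inequality $f\leq1$ gives
\[
(1+2\lambda)^{3/2}\,\bigl|\gamma\cos(3\theta+\theta_3)\bigr|\leq(1+\lambda)^3+\lambda^3-3\lambda^2(1+2\lambda)=(1-\lambda)(1+2\lambda)^2 .
\]
In particular $\lambda\leq1$, and the choice $\theta=0$ shows that $\beta\leq1/2$. Taking squares, we get
\begin{equation}\label{plane}
2\gamma^2\cos^2(3\theta+\theta_3)\leq2(1-\lambda)^2(1+2\lambda)=p(\beta\cos2\theta),\qquad p(\mu):=1-3\mu+4\mu^3 .
\end{equation}
The function $p$ is decreasing on $[0,1/2]$.

\smallskip\noindent{\em First case:} $0\leq\beta\leq1/3$.

Choose $\theta\in[-\pi/6,\pi/6]$ with $3\theta+\theta_3\in\pi\Z$. Since $\cos2\theta\geq1/2$, inequality \eqref{plane} gives $2\gamma^2\leq p(\beta/2)$. Hence
\[
8\gamma^2+15\beta^2\leq4-\beta\bigl(6-15\beta-2\beta^2\bigr)\leq4 .
\]

\smallskip\noindent{\em Second case:} $1/3\leq\beta\leq1/2$.

Add the inequalities \eqref{plane} for $\theta=\pi/12$ and $\theta=-\pi/12$. The two squared cosines have sum $1$, so $\gamma^2\leq p(\sqrt3\,\beta/2)$. Hence
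\[
8\gamma^2+15\beta^2\leq8-12\sqrt3\,(\beta-\beta^3)+15\beta^2 .
\]
The right-hand side is convex on $[1/3,1/2]$. Its values at the endpoints are $(87-32\sqrt3)/9$ and $(47-18\sqrt3)/4$. Both are less than $4$, because $51<32\sqrt3$ and $31<18\sqrt3$. This proves \eqref{goal}.
\end{proof}

\section{A differential inequality}\label{AppB}

\begin{proof}[Proof of Lemma \ref{calculus}]
For $\omega\in(0,\omega_0]$ set
\[
\alpha:=\sqrt{10\omega_0^2-\omega^2},\qquad T:=\frac{\tan\omega}{\omega},\qquad u:=\frac{\alpha T}9,\qquad\varphi(\omega):=\alpha+\arctan u .
\]
Under the assumptions of the lemma $\alpha=9A$, so we must show that $\varphi\geq\pi$. At $\omega=\omega_0$ we have $\alpha=3\omega_0\in(\pi/2,\pi)$ and $u=u_0:=\frac13\tan\omega_0=\sqrt{5/27}$. The triple angle formula gives $\tan3\omega_0=-u_0$. Hence $\varphi(\omega_0)=\pi$.

We claim that $\varphi'<0$ at every point where $\varphi\leq\pi$. The classical inequality $\omega\cot\omega\leq1-\omega^2/3$ can be written as $(T-1)/\omega^2\geq T/3$. Therefore
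\[
T'=\omega\Bigl(T^2-\frac{T-1}{\omega^2}\Bigr)\leq\omega T\Bigl(T-\frac13\Bigr).
\]
Since $\alpha'=-\omega/\alpha$ and $T=9u/\alpha$, we deduce that
\[
u'\leq\omega u\Bigl(-\frac1{\alpha^2}+\frac{9u}\alpha-\frac13\Bigr),
\]
and then
\[
\frac{\alpha(1+u^2)}{\omega}\,\varphi'\leq8u^2-\Bigl(\frac\alpha3+\frac1\alpha\Bigr)u-1\leq8u^2-\frac2{\sqrt3}\,u-1 .
\]
The last polynomial is convex in $u$. It equals $-1$ at $u=0$ and $(13-6\sqrt5)/27<0$ at $u=u_0$, so it is negative on $[0,u_0]$. At a point where $\varphi\leq\pi$ we have $u\leq u_0$, because $\alpha\geq3\omega_0$. This proves the claim.

If $\varphi(\omega_1)<\pi$ for some $\omega_1<\omega_0$, let $\omega_2\in(\omega_1,\omega_0]$ be the first point after $\omega_1$ where $\varphi=\pi$. By the claim $\varphi$ is decreasing on $[\omega_1,\omega_2]$, which is absurd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} U. Abresch and W. T. Meyer. Injectivity radius estimates and sphere theorems. In {\em Comparison Geometry}, MSRI Publ. 30, 1--47, 1997.

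\bibitem{bavard} C. Bavard. Courbure presque n\'egative en dimension 3. {\em Compositio Math.} 63 (1987), 223--236.

\bibitem{berger} M. Berger. Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive. {\em Ann. Scuola Norm. Sup. Pisa} (3) 15 (1961), 179--246.

\bibitem{BG} P. Buser and D. Gromoll. On the almost negatively curved 3-sphere. In {\em Geometry and Analysis on Manifolds}, Lecture Notes in Math. 1339, 78--85, 1988.

\bibitem{cheeger} J. Cheeger. Some examples of manifolds of nonnegative curvature. {\em J. Differential Geom.} 8 (1973), 623--628.

\bibitem{CE} J. Cheeger and D. G. Ebin. {\em Comparison Theorems in Riemannian Geometry}. North-Holland, 1975.

\bibitem{crit} R. Crittenden. Minimum and conjugate points in symmetric spaces. {\em Canad. J. Math.} 14 (1962), 320--328.

\bibitem{ejiri} N. Ejiri. Totally real submanifolds in a 6-sphere. {\em Proc. Amer. Math. Soc.} 83 (1981), 759--763.

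\bibitem{elias} H. I. El\'{\i}asson. Die Kr\"ummung des Raumes ${\rm Sp}(2)/\SU(2)$ von Berger. {\em Math. Ann.} 164 (1966), 317--323.

\bibitem{FGR} A. Figalli, T. Gallou\"et and L. Rifford. On the convexity of injectivity domains on nonfocal manifolds. arXiv:1404.0141, 2014.

\bibitem{gromov} M. Gromov. Almost flat manifolds. {\em J. Differential Geom.} 13 (1978), 231--241.

\bibitem{kling} W. Klingenberg. Contributions to Riemannian geometry in the large. {\em Ann. of Math.} 69 (1959), 654--666.

\bibitem{LPZ} N. Lebedeva, A. Petrunin and V. Zolotov. Bipolar comparison. {\em Geom. Funct. Anal.} 29 (2019), 258--282. arXiv:1711.09423.

\bibitem{lv10} G. Loeper and C. Villani. Regularity of optimal transport in curved geometry: the nonfocal case. {\em Duke Math. J.} 151 (2010), 431--485.

\bibitem{myers} S. B. Myers. Connections between differential geometry and topology. I. Simply connected surfaces. {\em Duke Math. J.} 1 (1935), 376--391.

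\bibitem{OAI} OpenAI. Global support and convex injectivity domains under weak MTW. Preprint, September 2026, github.com/openai/math.

\bibitem{rauch} H. E. Rauch. {\em Geodesics and Curvature in Differential Geometry in the Large}. Yeshiva University, New York, 1959.

\bibitem{sakai} T. Sakai. Cut loci of Berger's spheres. {\em Hokkaido Math. J.} 10 (1981), 143--155.

\bibitem{suga} K. Sugahara. On the diameter of certain Riemannian manifolds. {\em Publ. Res. Inst. Math. Sci.} 11 (1976), 835--847.

\bibitem{TT} C.-L. Terng and G. Thorbergsson. Submanifold geometry in symmetric spaces. {\em J. Differential Geom.} 42 (1995), 665--718.

\bibitem{VR} W. Vannini and J. H. Rubinstein. Symmetric cut loci in Riemannian manifolds. {\em Proc. Amer. Math. Soc.} 94 (1985), 317--320.

\bibitem{wein} A. Weinstein. The cut locus and conjugate locus of a Riemannian manifold. {\em Ann. of Math.} 87 (1968), 29--41.

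\end{thebibliography}

\end{document}
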